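\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Chi}{\tilde{\chi}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\aiBim}{\Bim_{\mathrm{ai}}}
\newcommand{\ctBim}{\Bim_{\mathrm{ct}}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ai}{\mathrm{ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
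\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\LF}{L\mathbb F_\infty}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Finite index inclusions and the Witt class of the categorical Connes' $\tilde{\chi}(M)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the categorical Connes' invariant $\Chi$ changes along an arbitrary irreducible finite index inclusion $N\subseteq M$ of $\rm II_1$ factors. There are canonical commutative Q-systems in $\Chi(N)$ and in $\Chi(M)$ whose categories of local modules are braided equivalent. Consequently the finiteness of $\Chi(M)$ and, in the modular case, its Witt class and central charge are invariants of virtual isomorphism.

We obtain a gauging formula for every such inclusion. We also prove that a factor virtually isomorphic to an s-McDuff factor has a Drinfeld center as its $\Chi$, and is itself s-McDuff exactly when this center is trivial.
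\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite index extension of a completely rational conformal net changes its braided category of representations in a prescribed way. The extension is encoded by a commutative Q-system $A$, and the new category consists of the local $A$-modules \cite{LR95,KLM01}. This operation is called condensation, and gauging a finite group is an instance of its inverse \cite{Mug05}. Modular categories connected by such steps are Witt equivalent \cite{DMNO13}, and they have the same central charge modulo $8$.

A $\rm II_1$ factor $M$ also carries a braided category. Connes' group $\chi(M)$ consists of the outer classes of automorphisms that are both approximately inner and centrally trivial \cite{Con75}, and Jones equipped it with a quadratic form \cite{Jon80}. Popa replaced automorphisms by bimodules \cite{Pop94}. Chen, Jones and Penneys showed that the resulting unitary tensor category $\Chi(M)$ is braided \cite{CJP24}.

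The principal way to compute these invariants is to follow them along a finite index inclusion. For $\Chi$ this has been done in three situations. The first is an inclusion given by a commutative Q-system in $\Chi$, and the second is the enveloping factor of a finite depth non-Gamma subfactor \cite{CJP24}. The third is Chen's gauging formula \cite{Che26}, which categorifies Connes' short exact sequence. It treats the crossed product of a McDuff factor by a finite group having no nontrivial approximately inner element.

A general subfactor has none of these features. Its bimodules need not be approximately inner or centrally trivial, and they may generate a nonamenable category that has no braiding. Our main result is that the conformal picture holds nevertheless, with no hypothesis on the factors or on the standard invariant.

\begin{thmalpha}\label{A}
Let $N\subseteq M$ be an irreducible finite index inclusion of separable $\rm II_1$ factors. There are canonical intermediate subfactors $N\subseteq P_0\subseteq W\subseteq M$ such that
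\[
A={}_NL^2(P_0)_N\in\Chi(N)\qquad\text{and}\qquad B={}_ML^2\langle M,e_W\rangle_M\in\Chi(M)
\]
are connected commutative Q-systems, and
\[
\Chi(N)^{\loc}_A\;\cong\;\Chi(P_0)\;\cong\;\Chi(W)\;\cong\;\Chi(M)^{\loc}_B
\]
as unitary braided tensor categories.
\end{thmalpha}

So every such inclusion acts on $\Chi$ by one condensation followed by one inverse condensation. The proof rests on two intermediate subfactors attached to $C=N'\cap M^\omega$. One is the smallest $P$ with $C\subseteq P^\omega$, and the other is $S=C'\cap M$. The basic construction exchanges their roles. This splits the inclusion into four steps
\[
N\;\subseteq\;P_0=P\cap S\;\subseteq\;P\;\subseteq\;W=P\vee S\;\subseteq\;M .
\]
The outer steps are the two condensations. We show that the second step preserves the category of all centrally trivial bimodules, that the third preserves the category of all approximately inner bimodules, and that both preserve $\Chi$.

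Two $\rm II_1$ factors are \emph{virtually isomorphic} if there is a nonzero bifinite bimodule between them. The category $\Chi(M)$ is far from invariant under this relation \cite{CJP24,Che26}. Theorem \ref{A} identifies what survives. We call a braided fusion category \emph{completely anisotropic} if it has no nontrivial connected commutative Q-system.

\begin{thmalpha}\label{B}
Let $N$ and $M$ be virtually isomorphic separable $\rm II_1$ factors.
\begin{enumerate}
\item $\Chi(N)$ is a fusion category if and only if $\Chi(M)$ is.
\item In that case some finite index extension of $N$ has completely anisotropic $\Chi$. Up to braided equivalence, this category depends only on the virtual isomorphism class of $N$.
\item If $\Chi(N)$ and $\Chi(M)$ are modular, they are Witt equivalent. In particular they have the same central charge modulo $8$.
\end{enumerate}
\end{thmalpha}

Next we compute all the $B$-modules, and not only the local ones.

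\begin{thmalpha}\label{C}
In the setting of Theorem \ref{A}, the category $\Chi(M)_B$ of $B$-modules is unitarily tensor equivalent to the category of approximately inner $W$-$W$ bimodules that are contained in $L^2(M)\boxtimes_WY$ for some centrally trivial $W$-$W$ bimodule $Y$.
\end{thmalpha}

For crossed products this extends the formula of \cite[Thm.~B]{Che26} to every outer action of a finite group on every separable $\rm II_1$ factor (Corollary \ref{cor:group}).

A factor is \emph{s-McDuff} if it has the form $F\otimes R$ with $F$ non-Gamma and $R$ hyperfinite. Connes asked whether a McDuff factor with trivial $\chi$ must be s-McDuff. Popa gave two families of counterexamples \cite{Pop10}: infinite tensor products of non-Gamma factors, and certain finite index subfactors of s-McDuff factors. Chen showed that the first family also has trivial $\Chi$ \cite{Che26}. For factors of the second kind, the categorical form of Connes' question has a positive answer.

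\begin{thmalpha}\label{D}
Suppose $M$ is virtually isomorphic to an s-McDuff factor. Then $\Chi(M)$ is the Drinfeld center $\cZ(\cC)$ of a unitary fusion category $\cC$, and $M$ has an s-McDuff subfactor of index $\dim(\cC)$. In particular, $M$ is s-McDuff if and only if $\Chi(M)$ is trivial.
\end{thmalpha}

Finally, Theorem \ref{B}(3) is optimal. Tensoring with $\LF$ does not change $\Chi$ (Lemma \ref{lem:full}), and after doing so the whole Witt class occurs.

\begin{thmalpha}\label{E}
Let $N$ be a separable McDuff factor with $\Chi(N)$ modular. A unitary modular category is $\Chi(M)$ for some $M$ virtually isomorphic to $\LF\otimes N$ if and only if it is Witt equivalent to $\Chi(N)$.
\end{thmalpha}

To show that these invariants take nontrivial values, we end with an example of central charge $2$. We do not address which Witt classes occur.

Several ingredients have earlier sources. The functors of \S\ref{sec:equiv} are versions of $\alpha$-induction \cite{LR95,BEK99}. When the Q-system of the inclusion already lies in $\Chi(N)$, Theorem \ref{A} parallels the comparison of the left and right centers of a Frobenius algebra in \cite{FFRS06}. The outer equivalences in Theorem \ref{A} are applications of \cite[Thm.~B]{CJP24}. The reindexing and spectral gap arguments follow methods of Connes \cite{Con76} and Popa \cite{Pop94,Pop10}.

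\medskip
\noindent\textbf{Outline.}
In \S\ref{sec:background}, we recall $\Chi(M)$ and Witt equivalence, and prove a criterion for approximate innerness.
In \S\ref{sec:factor}, we construct the four step factorization.
In \S\ref{sec:equiv}, we treat the two middle steps and prove Theorem \ref{A}.
In \S\ref{sec:gauge}, we prove Theorems \ref{B} and \ref{C}.
In \S\ref{sec:tensor}, we study tensor products and prove Theorems \ref{D} and \ref{E}.
The example is in \S\ref{sec:example}.

\section{Background}\label{sec:background}

\subsection{Bimodules and central sequences}
All factors are of type $\rm II_1$ with separable predual, apart from ultrapowers and matrix algebras. We fix a free ultrafilter $\omega$ on $\mathbb N$ and put $M_\omega=M'\cap M^\omega$. Spatial tensor products are written $\otimes$, and products such as $XM$ denote linear spans.

All bimodules are bifinite, so $\Bim(M)$ is semisimple and satisfies Frobenius reciprocity. We write $X\le Y$ if $X$ is isomorphic to a summand of $Y$. We identify a bimodule with its space of bounded vectors. This is a finitely generated projective right module with an $M$-valued inner product, and $\|x\|_2^2=\tr\ip xx$. A \emph{basis} is a finite set $\{x_i\}$ with $x=\sum_ix_i\ip{x_i}{x}$ for all $x$.

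Let $X^\omega$ be the space of bounded sequences in $X$ modulo those with $\lim_\omega\|x_n\|_2=0$. It is an $M^\omega$-$M^\omega$ bimodule containing $X$, and a basis of $X$ is a basis of $X^\omega$. Intertwiners act termwise, and $(X\boxtimes Y)^\omega=X^\omega\boxtimes Y^\omega$. Put
\[
X_\omega=\{\xi\in X^\omega\mid a\xi=\xi a\text{ for all }a\in M\}.
\]
Then $\ip{X_\omega}{X_\omega}\subseteq M_\omega$ and $X_\omega\boxtimes Y_\omega\subseteq(X\boxtimes Y)_\omega$. The left and right module norms on $X$ are equivalent, so conjugation maps $X_\omega$ onto $(\overline X)_\omega$.

We use two standard devices.
\begin{itemize}
\item \emph{Reindexing.} Given $(\xi_m)\in X_\omega$ and sets $I_n\in\omega$, separability allows us to choose $m(n)\in I_n$ with $(\xi_{m(n)})_n\in X_\omega$. This can be done for finitely many sequences at once.
\item \emph{Averaging.} Suppose $x\in X$ satisfies $\|[w,x]\|_2\le\varepsilon$ for all unitaries $w$ in a von Neumann subalgebra $Q$. The vector of least $\|\cdot\|_2$ in the closed convex hull of $\{wxw^*\}$ is $Q$-central, lies within $\varepsilon$ of $x$, and has module norm at most that of $x$.
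\end{itemize}

\subsection{Categorical Connes' $\Chi(M)$}
The definitions of \cite{Pop94,CJP24} can be stated as follows.

\begin{defn}
A bimodule $X\in\Bim(M)$ is \emph{approximately inner} if $X^\omega$ has a basis contained in $X_\omega$. We call this a \emph{central basis}. It is \emph{centrally trivial} if $M_\omega$ commutes with $X\subseteq X^\omega$. The corresponding full subcategories are $\aiBim(M)$ and $\ctBim(M)$, and $\Chi(M)$ is their intersection.
\end{defn}

For $X\in\aiBim(M)$ and $Y\in\ctBim(M)$, Chen, Jones and Penneys construct a natural unitary intertwiner $u_{X,Y}:X\boxtimes Y\to Y\boxtimes X$, which gives the braiding on $\Chi(M)$. On ultrapowers it equals $\sum_{i,j}|y_j\boxtimes x_i\rangle\langle x_i\boxtimes y_j|$, where $\{x_i\}$ is a central basis and $\{y_j\}$ is a basis of $Y$. Since $\ip{x_i}{\xi}\in M_\omega$ for $\xi\in X_\omega$, this gives
\begin{equation}\label{eq:braid}
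u_{X,Y}(\xi\boxtimes y)=y\boxtimes\xi\qquad(\xi\in X_\omega,\ y\in Y).
\end{equation}
These vectors generate $(X\boxtimes Y)^\omega$ as a right module, so \eqref{eq:braid} determines $u_{X,Y}$.

\begin{facts}\label{facts:CJP}
We use the following results.
\begin{enumerate}
\item Morita equivalences preserve $\aiBim$, $\ctBim$ and the braiding, and $\Chi(R)$ is trivial \cite{CJP24}.
\item If $N\subseteq M$ and $A={}_NM_N$ is a commutative Q-system in $\Chi(N)$, then $\Chi(M)\cong\Chi(N)_A^{\loc}$ \cite[Thm.~B]{CJP24}. Every connected commutative Q-system in $\Chi(N)$ comes from such an inclusion.
\item If $F$ is non-Gamma, then $(F\otimes N)_\omega=1\otimes N_\omega$ for every $N$ \cite{Con76}; see also \cite[Prop.~3.2]{Pop10}.
\end{enumerate}
\end{facts}

For automorphisms, part (1) of the next lemma goes back to Connes; compare also \cite{Pop94,MT09}. Its proof does not require $M_\omega$ to be a factor.

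\begin{lem}\label{lem:ai}
Let $X\in\Bim(M)$.
\begin{enumerate}
\item If $X$ is irreducible and $X_\omega\ne0$, then $X$ is approximately inner.
\item If $X$ is approximately inner and $a\in M^\omega$ commutes with $M_\omega$, then $a$ commutes with $X_\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The factor $\Lambda=\End((X\oplus M)_M)$ contains $M$ through the left action. Let $p,q\in\Lambda$ be the projections onto $X$ and $M$, and put $\cR=M'\cap\Lambda^\omega$. Then $p\cR q=X_\omega$. Take $0\neq\xi=(\xi_m)\in X_\omega$ and let $t=\tr(\xi^*\xi)>0$. The weak $\omega$-limits of $\xi_m\xi_m^*$ and $\xi_m^*\xi_m$ commute with $M$. By irreducibility they equal $tp/\tr(p)$ and $tq/\tr(q)$.

Let $z=(z_n)$ be central in $\cR$. Reindexing $\xi$, we obtain $\eta\in X_\omega$ with
\[
\tr(z\eta\eta^*)=t\,\frac{\tr(zp)}{\tr(p)},\qquad \tr(z\eta^*\eta)=t\,\frac{\tr(zq)}{\tr(q)}.
\]
The left sides agree because $z$ commutes with $\eta$. Hence the center valued traces of $p$ and $q$ in $\cR$ are proportional. For an integer $k\ge\tr(p)/\tr(q)$, comparison of projections in $M_k(\cR)$ gives $x_1,\dots,x_k\in p\cR q$ with $\sum_ix_ix_i^*=p$. This is a central basis.

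(2) Write $a=(a_n)$. Each $a_n$ commutes with $X_\omega$, so by reindexing there is a central basis $\{x_i\}$ commuting with $a$. Any $\xi\in X_\omega$ equals $\sum_ix_i\ip{x_i}\xi$, and the coefficients lie in $M_\omega$.
\end{proof}

For the bimodule of an automorphism we have $\tr(p)=\tr(q)$, so $p\sim q$ in $\cR$ and we recover the usual notion of approximate innerness.

By Lemma \ref{lem:ai}(1), every $X$ has a largest approximately inner sub-bimodule $X_\ai$. It is also the smallest sub-bimodule $Y$ with $X_\omega\subseteq Y^\omega$, and intertwiners preserve it. Both $\aiBim(M)$ and $\ctBim(M)$ are closed under sums, summands, tensor products and conjugates.

\subsection{Witt equivalence}
Let $\cB$ be a unitary braided tensor category and $A\in\cB$ a connected commutative Q-system. We write $\cB_A$ for the tensor category of right $A$-modules and $\cB_A^{\loc}$ for its braided subcategory of local modules. An object is \emph{transparent} if its double braiding with every object is trivial. A unitary braided fusion category is \emph{modular} if its only irreducible transparent object is the unit. Its central charge $c\in\mathbb R/8\bbZ$ is then defined by $\sum_Xd(X)^2\theta_X=e^{2\pi ic/8}\sqrt{\dim\cB}$, where $X$ runs over the irreducibles and $\theta_X$ is the twist.

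Unitary modular categories $\cB$ and $\cD$ are \emph{Witt equivalent} if $\cB\boxtimes\cD^{\rev}\cong\cZ(\cC)$ for a unitary fusion category $\cC$. This is an equivalence relation which preserves $c$ \cite[\S5]{DMNO13}.

\begin{facts}\label{facts:Witt}
Let $\cB$ be a unitary braided fusion category and $A$ as above.
\begin{enumerate}
\item We have $\dim\cB_A=\dim\cB/d(A)$, and the free module on a transparent object is local \cite[\S3]{DMNO13}.
\item If $\cB$ is modular, so is $\cB_A^{\loc}$, and $\cB\boxtimes(\cB_A^{\loc})^{\rev}\cong\cZ(\cB_A)$. Every Drinfeld center of a unitary fusion category has a connected commutative Q-system whose category of local modules is trivial \cite[\S\S3--4]{DMNO13}.
\item If $\cD\subseteq\cB$ is a full modular subcategory, then $\cB\cong\cD\boxtimes\cE$, where $\cE$ is the centralizer of $\cD$ \cite[Thm.~3.13]{DGNO10}.
\end{enumerate}
\end{facts}

\section{Factorization of a finite index inclusion}\label{sec:factor}

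Throughout \S\ref{sec:factor} and \S\ref{sec:equiv}, $N\subseteq M$ is irreducible of finite index, $\{m_i\}$ is a basis of $M_N$, and $M_1=\langle M,e\rangle=MeM$ is the basic construction. For an intermediate subfactor $T$, put $T^\vee=\langle M,e_T\rangle=\End(M_T)$. The map $T\mapsto T^\vee$ is an order reversing bijection onto the intermediate subfactors of $M\subseteq M_1$.

\subsection{Two intermediate subfactors}
Define
\[
C=N'\cap M^\omega,\qquad P=({}_NM_N)_\ai,\qquad S=C'\cap M.
\]
Multiplication is an intertwiner and $\aiBim(N)$ is closed under tensor products and conjugates. So $P$ is an intermediate subfactor, and it is the smallest one with $C\subseteq P^\omega$. Clearly $S$ is an intermediate subfactor too.

\begin{defn}
The inclusion $N\subseteq M$ is
\[
\begin{array}{llll}
\text{\emph{local}}&\text{if }(P,S)=(M,M),\qquad&\text{\emph{of type} (ai)}&\text{if }(P,S)=(M,N),\\
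\text{\emph{colocal}}&\text{if }(P,S)=(N,N),&\text{\emph{of type} (ct)}&\text{if }(P,S)=(N,M).
\end{array}
\]
\end{defn}

The inclusion is local exactly when ${}_NM_N$ is a commutative Q-system in $\Chi(N)$. Indeed, $P=M$ says that this bimodule is approximately inner. The condition $S=M$ says that $C$ commutes with $M$. It implies central triviality because $N_\omega\subseteq C$, and by \eqref{eq:braid} it is then equivalent to commutativity.

Write $\hat C,\hat P,\hat S$ for the objects attached to $M\subseteq M_1$.

\begin{lem}\label{lem:dual}
For $c\in C$ put $\theta_c=\sum_im_icem_i^*\in M_1^\omega$. Then $\theta_ce=ce$, and
\[
\hat C=\{\theta_c\mid c\in C\},\qquad \hat P=S^\vee,\qquad \hat S=P^\vee.
\]
\end{lem}
\begin{proof}
We have $M_1^\omega=\End(M^\omega_{N^\omega})$, and an element of this algebra is determined by its values on $M$. Since $c$ commutes with $N$, we get $\theta_ce=ce$ and $\theta_c(x)=\sum_im_icE_N(m_i^*x)=xc$ for $x\in M$. Thus $\theta_c\in\hat C$. Conversely, let $\theta\in\hat C$ and $c=\theta(1)$. Then $\theta(x)=xc$ for $x\in M$, and right $N$-linearity gives $c\in C$.

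Let $T$ be an intermediate subfactor. If $\theta_c\in(T^\vee)^\omega$, then $\theta_c$ is right $T$-linear, so $tc=\theta_c(t)=ct$ for $t\in T$. Conversely, suppose $c$ commutes with $T$ and $\{t_j\}$ is a basis of $M_T$. Then $\sum_jt_jce_Tt_j^*\in(T^\vee)^\omega$ has the same values on $M$ as $\theta_c$. So $\hat C\subseteq(T^\vee)^\omega$ if and only if $T\subseteq S$, which gives $\hat P=S^\vee$.

For $x\in M$ we have $e_T\theta_c(x)=E_T(xc)$ and $\theta_ce_T(x)=E_T(x)c$. These agree for all $x$ if and only if $c\in T^\omega$. So $T^\vee\subseteq\hat S$ if and only if $P\subseteq T$, which gives $\hat S=P^\vee$.
\end{proof}

In particular, the basic construction exchanges local and colocal inclusions and preserves each of the other two types.

\subsection{The four steps}

\begin{prop}\label{prop:factor}
Put $P_0=P\cap S$ and $W=P\vee S$. Then $N\subseteq P_0$ is local, $P_0\subseteq P$ is of type \textup{(ai)}, $P\subseteq W$ is of type \textup{(ct)}, and $W\subseteq M$ is colocal. The inclusion $M\subseteq W^\vee$ is local.
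\end{prop}
\begin{proof}
The $N$-$N$ bimodule $P_0\subseteq P$ is approximately inner, and $N'\cap P_0^\omega\subseteq C$ commutes with $P_0\subseteq S$. So $N\subseteq P_0$ is local.

Since $C\subseteq P^\omega$ and $C$ commutes with $P_0$, we have $P_0'\cap P^\omega=C$. No smaller intermediate subfactor than $P$ has $C$ in its ultrapower, and $C'\cap P=P_0$. So $P_0\subseteq P$ is of type (ai).

The algebra $P'\cap W^\omega$ is contained in $C$. Hence it lies in $P^\omega$ and commutes with $S$. It also commutes with $P$, and therefore with $W$. So $P\subseteq W$ is of type (ct).

Finally, $W^\vee=P^\vee\cap S^\vee=\hat S\cap\hat P$ by Lemma \ref{lem:dual}. The first step, applied to $M\subseteq M_1$, shows that $M\subseteq W^\vee$ is local. This is the basic construction of $W\subseteq M$, which is therefore colocal.
\end{proof}

\section{Inclusions which preserve $\Chi$}\label{sec:equiv}

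\subsection{Forms and induction}
A \emph{form} of $V\in\Bim(M)$ is an $N$-$N$ sub-bimodule $Y\subseteq V$ with $\ip YY\subseteq N$ and $YM=V$. In that case $V\cong Y\boxtimes_NM$ as an $N$-$M$ bimodule, and a basis of $Y_N$ is a basis of $V_M$. This has three immediate consequences.
\begin{itemize}
\item[(F1)] If $Y\subseteq Y'$ are forms of $V$, then $Y=Y'$.
\item[(F2)] If $Y,Y'$ are forms of $V,V'$, then $y\boxtimes y'\mapsto y\boxtimes y'$ identifies $Y\boxtimes_NY'$ with a form of $V\boxtimes_MV'$.
\item[(F3)] An intertwiner $Y\to Y'$ of forms extends uniquely to an $N$-$M$ intertwiner $V\to V'$.
\end{itemize}

\begin{lem}\label{lem:induce}
Let $Y\in\Bim(N)$ and $V=Y\boxtimes_NM$. In each case below, the left action of $N$ on $V$ extends to $M$, making $V$ an $M$-$M$ bimodule with form $Y$.
\begin{enumerate}
\item ${}_NM_N$ is centrally trivial and $Y$ is approximately inner. Then $M$ commutes with $Y_\omega$, and $V\in\aiBim(M)$.
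\item ${}_NM_N$ is approximately inner and $Y$ is centrally trivial. Then $C$ commutes with $Y$, and $V\in\ctBim(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w:M\boxtimes_NY\to Y\boxtimes_NM$ be $u_{Y,M}^{-1}$ in case (1) and $u_{M,Y}$ in case (2). Define
\[
\pi:M\to\End(V_M),\qquad \pi(a)(y\boxtimes b)=w(a\boxtimes y)b.
\]
This map is unital and $N$-bimodular. As $M_N$ has a finite basis, it extends to an $N^\omega$-bimodular map of ultrapowers.

In case (1), \eqref{eq:braid} gives $\pi(a)(\xi\boxtimes b)=\xi\boxtimes ab$ for $a\in M$, $\xi\in Y_\omega$ and $b\in M^\omega$. These vectors span $V^\omega$, and $\ip{Y_\omega}{Y_\omega}\subseteq N_\omega$ commutes with $M$. So $\pi$ is a $*$-homomorphism. A central basis of $Y$ is then a central basis of $V$.

In case (2), \eqref{eq:braid} gives $\pi(c)(y\boxtimes b)=y\boxtimes cb$ for $c\in C$, $y\in Y$ and $b\in M^\omega$. As $C$ commutes with $\ip YY\subseteq N$, the restriction of $\pi$ to $C$ is a $*$-homomorphism. Now $M^\omega=CN^\omega=N^\omega C$. Bimodularity gives $\pi(nc\,c'n')=\pi(nc)\pi(c'n')$ and $\pi((nc)^*)=\pi(nc)^*$, so $\pi$ is a $*$-homomorphism. Since $M_\omega\subseteq C$ commutes with $Y$ and with $M$, it commutes with $V$.

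In both cases $\pi$ preserves the trace and hence is normal. The bimodule $V$ is bifinite because it is so over $N$.
\end{proof}

\subsection{Inclusions of type (ct)}

\begin{prop}\label{prop:ct}
If $N\subseteq M$ is of type \textup{(ct)}, then $\Phi(V)=({}_NV_N)_\ai$ is a unitary tensor equivalence $\aiBim(M)\to\aiBim(N)$. It restricts to a braided equivalence $\Chi(M)\cong\Chi(N)$.
\end{prop}
\begin{proof}
Here $N_\omega=C=M_\omega$, so ${}_NM_N$ is centrally trivial. Let $V\in\aiBim(M)$. The coefficients of an $N$-central vector of $V^\omega$ in a central basis lie in $C=M_\omega$, so the vector is $M$-central. Thus $\Phi(V)_\omega=V_\omega$ and $\Phi(V)^\omega=V_\omega N^\omega$. It follows that $\ip{\Phi(V)}{\Phi(V)}\subseteq N^\omega\cap M=N$. Also $\Phi(V)^\omega$ contains a basis of $V^\omega$, so $\Phi(V)M=V$. Hence $\Phi(V)$ is a form.

By (F1), it is the only approximately inner form of $V$. So $\Phi$ is essentially surjective by Lemma \ref{lem:induce}(1), and is a unitary tensor functor by (F2). Given an intertwiner $\Phi(V)\to\Phi(V')$, its extension $g$ from (F3) maps $V_\omega$ into $V'_\omega$. Therefore $g(a\xi)=g(\xi)a=ag(\xi)$ for $a\in M$ and $\xi\in V_\omega$, and $g$ is left $M$-linear. So $\Phi$ is fully faithful.

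The algebra $M_\omega=N_\omega$ commutes with $V=\Phi(V)M$ if and only if it commutes with $\Phi(V)$. Hence $\Phi$ restricts to an equivalence $\Chi(M)\to\Chi(N)$. It is braided by \eqref{eq:braid}, since $\Phi(V)_\omega=V_\omega$.
\end{proof}

\subsection{Inclusions of type (ai)}

\begin{prop}\label{prop:ai}
If $N\subseteq M$ is of type \textup{(ai)}, then
\[
\Psi(V)=\{v\in V\mid cv=vc\text{ for all }c\in C\}
\]
is a unitary tensor equivalence $\ctBim(M)\to\ctBim(N)$. It restricts to a braided equivalence $\Chi(M)\cong\Chi(N)$.
\end{prop}
\begin{proof}
Let $V\in\ctBim(M)$. Then $\Psi(V)$ is a centrally trivial $N$-$N$ sub-bimodule, and its inner products lie in $C'\cap M=N$. By Lemma \ref{lem:dual}, the $M$-$M$ bimodule $M_1$ is approximately inner.

\smallskip
\emph{Step 1: $\Psi(V)$ is a form.}
Apply Lemma \ref{lem:induce}(2) to $M\subseteq M_1$. It makes $V_1=V\boxtimes_MM_1$ an $M_1$-$M_1$ bimodule in which every $\theta_c$ commutes with $V$. Since $M_1e=Me$, the map $v\mapsto v\boxtimes e$ is a left $M$-linear bijection from $V$ onto $V_1e$. Let $V_0\subseteq V$ be the preimage of $eV_1e$. From $M_1=MeM$ we get $V_1e=MeV_1e$, so $V=MV_0$. For $v\in V_0$ and $c\in C$, the identity $\theta_ce=ce$ gives
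\[
cv\boxtimes e=ce(v\boxtimes e)=\theta_c(v\boxtimes e)=v\boxtimes\theta_ce=vc\boxtimes e .
\]
Hence $V_0\subseteq\Psi(V)$ and $V=M\Psi(V)$. Applying this to $\overline V$ and conjugating, we obtain $V=\Psi(V)M$.

\smallskip
\emph{Step 2: $\Psi$ is a tensor equivalence.}
By (F1), $\Psi(V)$ is the only form of $V$ commuting with $C$. So $\Psi$ is essentially surjective by Lemma \ref{lem:induce}(2), and is a unitary tensor functor by (F2). The extension in (F3) of an intertwiner $\Psi(V)\to\Psi(V')$ commutes with the left actions of $N^\omega$ and of $C$. These span $M^\omega$, so $\Psi$ is fully faithful.

\smallskip
\emph{Step 3: $V$ is approximately inner if and only if $\Psi(V)$ is.}
Suppose $V$ is approximately inner. Then $V^\omega=V_\omega CN^\omega$, and $V_\omega C$ consists of $N$-central vectors. So ${}_NV_N$ is approximately inner, and so is its summand $\Psi(V)$.

Conversely, suppose $\Psi(V)$ is approximately inner. We may assume $V$ is irreducible. Take $0\ne\xi\in\Psi(V)_\omega$ and put
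\[
\eta=\sum_im_i\xi\boxtimes em_i^*\in(V\boxtimes_MM_1)^\omega .
\]
For $a\in M$, expand $am_i=\sum_jm_jE_N(m_j^*am_i)$ and move the coefficients past $\xi$ and $e$. This gives $a\eta=\eta a$. Also $\eta e=\xi\boxtimes e\neq0$. By Lemma \ref{lem:ai}(1), $V\boxtimes_MM_1$ has an irreducible approximately inner summand $U$. By Frobenius reciprocity, $V\le U\boxtimes_MM_1$, which is approximately inner.

\smallskip
\emph{Step 4: the braiding.}
Let $V,V'\in\Chi(M)$, $\xi\in\Psi(V)_\omega$ and $y\in\Psi(V')$. In a central basis of $V$ we have $\xi=\sum_ix_ic_i$ with $c_i=\ip{x_i}\xi\in C$. Hence
\[
u_{V,V'}(\xi\boxtimes y)=\sum_iu_{V,V'}(x_i\boxtimes y)c_i=\sum_iy\boxtimes x_ic_i=y\boxtimes\xi .
\]
By \eqref{eq:braid}, $u_{V,V'}$ restricts to $u_{\Psi(V),\Psi(V')}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{prop:factor}, $A={}_N(P_0)_N$ and $B={}_M(W^\vee)_M$ are commutative Q-systems in $\Chi(N)$ and $\Chi(M)$. They are connected by irreducibility. We have braided equivalences
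\[
\Chi(N)_A^{\loc}\cong\Chi(P_0)\cong\Chi(P)\cong\Chi(W)\cong\Chi(W^\vee)\cong\Chi(M)_B^{\loc}.
\]
The first and last are Facts \ref{facts:CJP}(2). The second and third are Propositions \ref{prop:ai} and \ref{prop:ct}. The fourth holds because $W^\vee=\End(M_W)$ is Morita equivalent to $W$.
\end{proof}

\section{The gauging formula and Witt invariance}\label{sec:gauge}

\subsection{Modules over a local extension}
The next proposition extends the argument of \cite[\S4]{Che26} from groups to commutative Q-systems.

\begin{prop}\label{prop:mod}
Let $N\subseteq M$ be local and $A={}_NM_N$. Let $\cT$ be the category of those $V\in\aiBim(M)$ that are centrally trivial over $N$.
\begin{enumerate}
\item Forgetting the left $M$-action is a unitary tensor equivalence $\cT\cong\Chi(N)_A$. The left action of $A$ on $V\in\cT$ is $\rho_V\circ u_{V,A}^{-1}$, where $\rho_V$ is the right action.
\item A bimodule $V\in\aiBim(M)$ lies in $\cT$ if and only if $V\le M_1\boxtimes_MY$ for some $Y\in\ctBim(M)$.
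\item $\Chi(N)$ is a fusion category if and only if $\Chi(M)$ is.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Here $C=M_\omega$ and $M^\omega=CN^\omega$. Let $V\in\cT$. As in Proposition \ref{prop:ct}, the $N$-central vectors of $V^\omega$ are exactly $V_\omega$. Also $V^\omega=V_\omega N^\omega$, so ${}_NV_N\in\Chi(N)$. An $N$-$M$ intertwiner between objects of $\cT$ preserves $M$-central vectors and is therefore left $M$-linear. So the functor is fully faithful. By Lemma \ref{lem:induce}(1), its image contains the free modules $Y\boxtimes_NM$, and every module is a summand of a free one.

The formula for the left action follows from \eqref{eq:braid} and $a\xi=\xi a$ for $a\in M$, $\xi\in V_\omega$. This is the left action used to define the tensor product of $A$-modules, so the equivalence is monoidal.

(2) If $V\in\cT$, then $Y={}_NV_N\boxtimes_NM$ is a centrally trivial $M$-$M$ bimodule by Lemma \ref{lem:induce}(2). Multiplication maps $M_1\boxtimes_MY\cong M\boxtimes_NV\boxtimes_NM$ onto $V$. Conversely, $N_\omega\subseteq M_\omega$ commutes with $M_1=MeM$ and with every $Y\in\ctBim(M)$.

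(3) If $\Chi(N)$ is fusion, so is $\Chi(N)_A^{\loc}\cong\Chi(M)$. Suppose $\Chi(M)$ is fusion. By (2), each irreducible $V\in\cT$ satisfies $V\le H\boxtimes Y$, where $Y$ is centrally trivial and $H$ is one of the finitely many irreducible summands of $M_1$.

Suppose $V$ and $V'$ arise from the same $H$. Since $H\le V\boxtimes\overline Y$, we get $V'\le V\boxtimes Y'$ for an irreducible centrally trivial $Y'$. Then $Y'\le\overline V\boxtimes V'$ is also approximately inner, so $Y'\in\Chi(M)$. For fixed $V$ this leaves finitely many $V'$. Hence $\cT$ has finitely many irreducibles. Every irreducible $X\in\Chi(N)$ is a summand of $X\boxtimes_NA$, hence of the restriction of one of them. So $\Chi(N)$ is fusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $T=W^\vee$ and apply Proposition \ref{prop:mod} to the local inclusion $M\subseteq T$. Its basic construction is $T\boxtimes_MT$ as a $T$-$T$ bimodule. The Morita equivalence $X={}_TM_W$ carries this to $\overline X\boxtimes_MX\cong{}_WM_W$. Now use Facts \ref{facts:CJP}(1).
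\end{proof}

\subsection{Invariants of virtual isomorphism}

\begin{proof}[Proof of Theorem \ref{B}]
An irreducible bifinite $N$-$M$ bimodule $X$ gives an irreducible finite index inclusion of $N$ in $\End(X_M)$, which is Morita equivalent to $M$. So we may assume $N\subseteq M$ is irreducible and apply Theorem \ref{A}.

(1) Apply Proposition \ref{prop:mod}(3) to $N\subseteq P_0$ and to $M\subseteq W^\vee$.

(2) If $\Chi(N)$ has a nontrivial connected commutative Q-system, pass to the corresponding extension of $N$. By Facts \ref{facts:Witt}(1), the dimension of $\Chi$ is at least halved. After finitely many steps $\Chi$ is completely anisotropic. If two virtually isomorphic factors both have completely anisotropic $\Chi$, then $A$ and $B$ in Theorem \ref{A} are trivial, so the two categories are equivalent.

(3) By Facts \ref{facts:Witt}(2), both categories are Witt equivalent to $\Chi(N)_A^{\loc}\cong\Chi(M)_B^{\loc}$.
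\end{proof}

\subsection{Crossed products}
Let $\psi$ be an outer action of a finite group $G$ on $N$. Let $K$ and $L$ be the normal subgroups that act by centrally trivial and by approximately inner automorphisms. They commute with each other \cite{Con75}. For $l\in L$, choose a unitary $w_l\in N^\omega$ implementing $\psi_l$ on $N$. Put
\[
K_0=\{k\in K\mid\psi_k(w_l)=w_l\text{ for all }l\in L\},\qquad H=K_0L.
\]

\begin{cor}\label{cor:group}
The subgroup $H$ is normal, and $\Rep(G/H)$ is a full braided subcategory of $\Chi(N\rtimes G)$. With $W=N\rtimes H$, its deequivariantization is the tensor category
\[
\Chi(N\rtimes G)_{G/H}\cong\bigoplus_{g\in G/H}\bigl(u_gW\boxtimes_W\ctBim(W)\bigr)\cap\aiBim(W).
\]
The trivial component is $\Chi(N)_A^{\loc}$, where $A=N\rtimes(K_0\cap L)$.
\end{cor}
\begin{proof}
Let $M=N\rtimes G$. The bimodules $Nu_g$ are irreducible and inequivalent, so intermediate subfactors correspond to subgroups. We have $P=N\rtimes L$ and $C=\bigoplus_{l\in L}N_\omega w_l^*u_l$. Thus $u_g$ commutes with $C$ if and only if $g\in K_0$, and $S=N\rtimes K_0$. Each $\Ad u_g$ preserves $C$, so $K_0$ and $H$ are normal.

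The Q-system $B=W^\vee$ is the image of the function algebra of $G/H$ under the standard full embedding $\Rep(G)\to\Bim(M)$. So $\Rep(G/H)\subseteq\Chi(M)$. Let $\mu$ be the multiplication of $B$ and $\tau_g$ its automorphisms by right translation. Naturality and commutativity give $\mu(\tau_g\boxtimes\tau_h)u_{B,B}=\mu(\tau_h\boxtimes\tau_g)$. The flip satisfies the same equations, and the maps $\mu(\tau_g\boxtimes\tau_h)$ are jointly injective. So the braiding on $\Rep(G/H)$ is the flip.

Finally, ${}_WM_W=\bigoplus_{g\in G/H}u_gW$. Since $W\subseteq M$ is colocal, $u_gW$ is centrally trivial only for $g\in H$. The formula now follows from Theorems \ref{C} and \ref{A}.
\end{proof}

When $L$ is trivial, $H=K$ and this is the formula of \cite[Thm.~B]{Che26}.

\section{Tensor products and s-McDuff factors}\label{sec:tensor}

\subsection{Two lemmas on tensor products}

\begin{lem}\label{lem:full}
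Let $F$ be non-Gamma and $N$ arbitrary. Every $V\in\aiBim(F\otimes N)$ equals $F\otimes Y$, where $Y\in\aiBim(N)$ is its space of $F$-central vectors. Moreover $\Chi(F\otimes N)\cong\Chi(N)$ as braided categories.
\end{lem}
\begin{proof}
The inner products of $Y$ lie in $F'\cap(F\otimes N)=N$. So multiplication embeds $F\otimes Y$ isometrically in $V$ as a sub-bimodule, and $Y$ is bifinite. By Facts \ref{facts:CJP}(3) and Lemma \ref{lem:ai}(2), $F^\omega$ commutes with $V_\omega$. Hence each $(\xi_n)\in V_\omega$ satisfies $\lim_\omega\sup_w\|[w,\xi_n]\|_2=0$, where $w$ runs over the unitaries of $F$. Averaging gives $V_\omega=Y_\omega$. So $V=F\otimes Y$ and $Y$ is approximately inner. The last statement follows from $(F\otimes N)_\omega=N_\omega$ and \eqref{eq:braid}.
\end{proof}

Connes proved that tensor products of centrally trivial automorphisms are centrally trivial \cite[\S4]{Con76}. We need the bimodule version.

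\begin{lem}\label{lem:tensor}
The functor $(X,Y)\mapsto X\otimes Y$ embeds $\Chi(M)\boxtimes\Chi(T)$ as a full braided subcategory of $\Chi(M\otimes T)$.
\end{lem}
\begin{proof}
The functor is fully faithful, and a tensor product of central bases is a central basis. Once central triviality is known, compatibility with the braiding follows from \eqref{eq:braid}. By symmetry it suffices to show that $X\otimes T$ is centrally trivial for $X\in\ctBim(M)$.

Fix $y\in X$ and $\varepsilon>0$. By central triviality and separability, there are a finite set $\Omega\subseteq M$ and $\kappa>0$ with
\[
\|[b,y]\|_2^2\le\varepsilon+\kappa\sum_{x\in\Omega}\|[b,x]\|_2^2\qquad(b\in M,\ \|b\|\le1).
\]
There is also $c$, depending only on $y$, with $\|[b,y]\|_2\le c\|b\|_2$ for all $b\in M$. For self-adjoint $b$ and $t>0$, let $b_t$ be obtained from $b$ by the $1$-Lipschitz function $s\mapsto\max(-t,\min(s,t))$. Then $\|[b_t,x]\|_2\le\|[b,x]\|_2$ and $\|b-b_t\|_2^2\le t^{-2}\tr(b^4)$. Therefore
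\begin{equation}\label{eq:L4}
\|[b,y]\|_2^2\le2t^2\varepsilon+2\kappa\sum_{x\in\Omega}\|[b,x]\|_2^2+2c^2t^{-2}\tr(b^4).
\end{equation}

Let $a=\sum_ia_i\otimes s_i\in M\otimes T$ be a finite sum of norm at most $1$, with all $a_i,s_i$ self-adjoint and the $s_i$ orthonormal. Then $\sum_ia_i^2=(\mathrm{id}\otimes\tr)(a^2)\le1$. Put $b=\sum_i\epsilon_ia_i$ with independent random signs $\epsilon_i$. We have
\[
\mathbb E\|[b,z]\|_2^2=\|[a,z\otimes1]\|_2^2\quad(z\in\Omega\cup\{y\}),\qquad \mathbb E\tr(b^4)\le3\sum_{i,j}\tr(a_i^2a_j^2)\le3.
\]
Take expectations in \eqref{eq:L4}. By Kaplansky density, the resulting inequality holds for all self-adjoint contractions $a\in M\otimes T$. For a central sequence $(a^{(n)})$ of such elements it gives
\[
\lim_\omega\|[a^{(n)},y\otimes1]\|_2^2\le2t^2\varepsilon+6c^2t^{-2}.
\]
Let $\varepsilon\to0$ and then $t\to\infty$. Since the vectors $y\otimes1$ generate $X\otimes T$, this finishes the proof.
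\end{proof}

\subsection{Connes' question up to finite index}

\begin{lem}\label{lem:W}
Let $F\otimes R\subseteq M$ be irreducible of finite index, with $F$ non-Gamma. Then $W=F_1\otimes R_1$, where $F_1\supseteq F$ is non-Gamma and $R_1\supseteq R$ is hyperfinite. If $\Chi(M)$ is trivial, then $W=M$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:full}, $P=F\otimes R_1$ with $R_1=F'\cap P$. This is a finite index extension of $R$, hence hyperfinite \cite{Con76}. As $P\subseteq W$ is of type (ct), we have $W_\omega=P_\omega=(R_1)_\omega$.

Write $R_1=\bigotimes_{i\ge1}M_2(\mathbb C)$ with tails $T_n=\bigotimes_{i>n}M_2(\mathbb C)$, and put $F_1=R_1'\cap W$. Any sequence of unitaries $w_n\in T_n$ is central in $W$. By averaging, the algebras $T_n'\cap W=M_{2^n}(\mathbb C)\otimes F_1$ have dense union in $W$. So $W=F_1\otimes R_1$. The factor $F_1$ is non-Gamma because $(F_1)_\omega\subseteq W_\omega\subseteq R_1^\omega$. Finally, if $\Chi(M)$ is trivial, then so is the connected Q-system $B$, and $W=M$.
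\end{proof}

\begin{lem}\label{lem:split}
Every irreducible bimodule over an s-McDuff factor has the form $V\boxtimes Y$ with $V$ approximately inner and $Y$ centrally trivial.
\end{lem}
\begin{proof}
Let $H\in\Bim(F\otimes R)$ be irreducible. As a right module, $H\cong F\otimes K$ for a right $R$-module $K$. So $D=\End(H_{F\otimes R})=F\otimes R_2$, with $R_2=\End(K_R)$ hyperfinite. The left action is an irreducible finite index inclusion $F\otimes R\subseteq D$, and $\Chi(D)$ is trivial. By Lemma \ref{lem:W}, $D=F_1\otimes R_1$, with the two left copies of $F$ and $R$ inside $F_1$ and $R_1$.

Popa's uniqueness theorem \cite[Thm.~5.1]{Pop07} says that, for some $t>0$, a unitary of $D$ conjugates $F_1$ to $F^t$ and $R_1$ to $R_2^{1/t}$. Hence $H\cong H_F\otimes H_R$ with $H_F\in\Bim(F)$ and $H_R\in\Bim(R)$.

The bimodule $Y=H_F\otimes R$ is centrally trivial because $(F\otimes R)_\omega=R_\omega$. To see that $V=F\otimes H_R$ is approximately inner, take $\Lambda,p,q$ for $H_R$ as in Lemma \ref{lem:ai}, and matrix algebras $A_n$ increasing to $R$. The factor $A_n'\cap\Lambda$ contains $p$ and $q$. So it contains a partial isometry $x_n=px_nq$ with $\tr(x_n^*x_n)=\min(\tr p,\tr q)$. Then $(x_n)$ is a nonzero element of $(H_R)_\omega$, and Lemma \ref{lem:ai}(1) applies.
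\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Amplifications of s-McDuff factors are s-McDuff. So $M$ has an irreducible s-McDuff subfactor of finite index. By Lemma \ref{lem:W}, $W$ and $T=W^\vee$ are s-McDuff. Put $\cB=\Chi(M)$. It is fusion by Theorem \ref{B}(1), and $\cB_B^{\loc}\cong\Chi(T)$ is trivial. We show that $\cB$ is modular.

Let $X\in\cB$ be irreducible and transparent. The free module $X\boxtimes B$ is local, hence a multiple of $B$. So we may regard $X$ as a sub-bimodule of $B={}_MT_M$. Take $0\ne c\in X_\omega$. Since $M\subseteq T$ is local, $c\in T_\omega$. Thus $c$ commutes with every centrally trivial $T$-$T$ bimodule.

Let $\cT$ be the category of Proposition \ref{prop:mod} for $M\subseteq T$, and let $V\in\cT$. By transparency, the left action on $X\boxtimes V$ is $\rho_V\circ u_{V,X}^{-1}=\rho_V\circ u_{X,V}$. So $c$ also commutes with $V$, by \eqref{eq:braid}.

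Now let $H$ be an irreducible $T$-$T$ summand of $T_1=\langle T,e_M\rangle$, and write $H\cong V\boxtimes Y$ as in Lemma \ref{lem:split}. Then $V\le H\boxtimes\overline Y$, so $V\in\cT$ by Proposition \ref{prop:mod}(2). Hence $c$ commutes with $H$. It therefore commutes with $e_M\in T_1$, which means $c\in M^\omega$. So $X$ is the unit object, and $\cB$ is modular.

By Facts \ref{facts:Witt}(2), $\cB\cong\cZ(\cC)$ with $\cC=\cB_B$. From $\dim\cB=(\dim\cC)^2=d(B)\dim\cC$ we get $\dim\cC=d(B)=[M:W]$. If $\cB$ is trivial, then $M=W$ is s-McDuff. The converse follows from Lemma \ref{lem:full}.
\end{proof}

\subsection{The whole Witt class occurs}

\begin{proof}[Proof of Theorem \ref{E}]
Put $\cD=\Chi(N)$. Necessity follows from Lemma \ref{lem:full} and Theorem \ref{B}(3). Conversely, suppose $\cB\boxtimes\cD^{\rev}\cong\cZ(\cC)$.

By \cite{PS03}, there is a finite depth inclusion of copies of $\LF$ whose standard invariant has even part $\cC$. Its enveloping factor $T$ satisfies $\Chi(T)\cong\cZ(\cC)$ by \cite[Thm.~C]{CJP24}. It contains $\LF\otimes R$ with finite index; see \cite[proof of Prop.~3.2]{Pop10}. As $N$ is McDuff, $T\otimes N$ is virtually isomorphic to $\LF\otimes N$. So $\Chi(T\otimes N)$ is fusion by Theorem \ref{B}(1). Lemma \ref{lem:tensor} and Facts \ref{facts:Witt}(3) give
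\[
\Chi(T\otimes N)\cong\Chi(T)\boxtimes\cD\boxtimes\cE
\]
for some braided fusion category $\cE$.

As in the proof of Theorem \ref{D}, $T$ has a local extension $T'$ that is s-McDuff. Its Q-system lies in $\Chi(T)$ and has only trivial local modules. Applying Facts \ref{facts:CJP}(2) to $T\otimes N\subseteq T'\otimes N$, we get $\Chi(T'\otimes N)\cong\cD\boxtimes\cE$. But $\Chi(T'\otimes N)\cong\Chi(R\otimes N)\cong\cD$ by Lemma \ref{lem:full}. Comparing dimensions, $\cE$ is trivial.

Thus $\Chi(T\otimes N)\cong\cB\boxtimes\cD^{\rev}\boxtimes\cD$. The subcategory $\cD^{\rev}\boxtimes\cD\cong\cZ(\cD)$ contains a connected commutative Q-system with only trivial local modules. The corresponding extension $M\supseteq T\otimes N$ has $\Chi(M)\cong\cB$.
\end{proof}

\section{Example}\label{sec:example}

We twist the infinite tensor products of \cite{Pop10,Che26} to obtain a nonzero central charge.

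\begin{construction}
Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$. Let $F$ be a non-Gamma factor with an outer action of $\bbZ/p$, for instance $L\mathbb F_p$ with its generators permuted cyclically. Let $M$ be the twisted crossed product of $\bigotimes_{i\ge1}F$ by $\bigoplus_{i\ge1}\bbZ/p$ in which the unitary $v_i$ implements the action on the $i$-th copy of $F$, and
\[
v_i^p=1,\qquad v_iv_j=\zeta v_jv_i\quad(i<j).
\]
Let $\gamma$ be the automorphism that fixes $\bigotimes F$ and sends each $v_i$ to $\zeta v_i$.
\end{construction}

\begin{prop}
The irreducible objects of $\Chi(M)$ are the bimodules of $\gamma^k$ for $k\in\bbZ/p$, and they have self-braiding $\zeta^{k^2}$.
\end{prop}
\begin{proof}
For $n\ge1$, let $M_n$ be generated by $F^{\otimes n}$ and $v_1,\dots,v_n$. Let $T_n\cong M$ be generated by the remaining copies of $F$ and the remaining $v_j$. For $i\le n$ we have $\Ad v_i=\gamma$ on $T_n$. So the fixed point algebra $T_n^\gamma$ commutes with $M_n$.

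Over $F^{\otimes n}\otimes T_n$, the bimodule $M$ is a sum of invertible bimodules indexed by $(\bbZ/p)^n$. By outerness, only the trivial summand has a nonzero $F^{\otimes n}$-central vector. Hence $(F^{\otimes n})'\cap M=T_n$, and Lemma \ref{lem:full} gives $M_\omega\subseteq T_n^\omega$. Commutation with $v_1$ improves this to
\begin{equation}\label{eq:tail}
M_\omega\subseteq(T_n^\gamma)^\omega .
\end{equation}
So $\gamma$ is centrally trivial. It is also approximately inner, being $\lim_n\Ad v_n^*$. Write its bimodule as $Mw$ with $wx=\gamma(x)w$. Then $\xi=(v_nw)$ is central and $w\boxtimes\xi=\zeta\,\xi\boxtimes w$. By \eqref{eq:braid}, the self-braiding of $\gamma$ is $\zeta$, and that of $\gamma^k$ is $\zeta^{k^2}$. In particular $\gamma^k$ is outer for $k\ne0$, and $T_n^\gamma$ is a factor.

Let $X\in\Chi(M)$ be irreducible. Any sequence of unitaries $w_n\in T_n^\gamma$ is central. So by averaging, $X$ has a nonzero $T_n^\gamma$-central vector for some $n$. By \eqref{eq:tail}, Lemma \ref{lem:ai}(2) and averaging, $X$ has a nonzero $M_m$-central vector for every $m$.

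Put $D=M_n\otimes T_n^\gamma$ and $v=v_{n+1}$. Then $M=\bigoplus_kDv^k$, and $v$ normalizes both $M_n$ and $T_n^\gamma$. The central vectors give irreducible $D$-$D$ summands $X_1\cong M_n\otimes Y_1$ and $X_2\cong Y_2\otimes T_n^\gamma$ of $X$. Since $X$ is irreducible, $X_2\cong v^kX_1v^l$ for some $k,l$. Comparing the first tensor factors shows that $Y_2$ is the bimodule of a power of $\Ad v|_{M_n}=\gamma^{-1}|_{M_n}$. So for some $j$ there is $0\ne\eta\in X$ with
\[
x\eta=\eta\gamma^j(x)\quad(x\in M_n),\qquad y\eta=\eta y\quad(y\in T_n^\gamma).
\]
Conjugation by $v$ preserves the space of such vectors and has order dividing $p$. So we may also assume $v\eta=\zeta^i\eta v$ for some $i$. Then $X=\eta M$ is the bimodule of the automorphism $\beta$ that equals $\gamma^j$ on $M_n$ and $\gamma^i$ on $T_n$.

Finally, take a nonzero $M_{n+1}$-central vector $\eta a$. Then $\beta(x)a=ax$ for $x\in M_{n+1}$. Taking $x\in F^{\otimes(n+1)}$ gives $a\in T_{n+1}$. Taking $x=v_n$ and $x=v_{n+1}$ gives $\zeta^j\gamma(a)=a=\zeta^i\gamma(a)$. So $i=j$ and $\beta=\gamma^j$.
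\end{proof}

\begin{cor}
The factors $M$ obtained for different primes are not virtually isomorphic. If $p\equiv3\pmod4$, then $M$ is not virtually isomorphic to $M^{\mathrm{op}}$, to a group factor, or to any factor with trivial $\Chi$.
\end{cor}
\begin{proof}
The form $k\mapsto\zeta^{k^2}$ is nondegenerate and anisotropic. So $\Chi(M)$ is modular and completely anisotropic of dimension $p$, and Theorem \ref{B}(2) gives the first claim. For $p\equiv3\pmod 4$ we have $\sum_k\zeta^{k^2}=i\sqrt p$, so $c=2$. The factor $M^{\mathrm{op}}$ is the complex conjugate of $M$, so it has $c=-2$. Now apply Theorem \ref{B}(3), and recall that a group factor is isomorphic to its opposite.
\end{proof}

\end{document}
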